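\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\sca}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The reverse log-Sobolev inequality without the Blaschke--Santal\'o inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reverse log-Sobolev inequality is an entropic form of the affine isoperimetric
inequality. We prove it for all log-concave probability densities, together with its
equality case, by comparing two translates of the Knothe map. No affine isoperimetric
or Blaschke--Santal\'o inequality is used, and there is no symmetrization,
approximation or integration by parts. We also obtain the duality relation for
functional $L_p$-affine surface areas from a single application of the area formula.
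\end{abstract}

\section{Introduction.}

Let $\mu$ be a probability measure on $\R^n$ with density $\e^{-\psi}$, and let
$S(\mu)=\int\psi\,d\mu$ be its Shannon entropy. The standard Gaussian measure
$\gamma_n$ has entropy $\frac n2\log(2\pi\e)$. For sufficiently regular $\psi$, the
log-Sobolev inequality of Stam and Gross \cite{Stam,Gross} can be put in the form
\[
2\big(S(\gamma_n)-S(\mu)\big)\le n\log\Big(\frac1n\int\Delta\psi\,d\mu\Big).
\]
When $\psi$ is convex, the same entropy gap is bounded from below in terms of the
determinant of the Hessian.

\begin{theo}\label{main}
Let $\psi\colon\R^n\to\R\cup\{+\infty\}$ be a convex function such that
$d\mu=\e^{-\psi}dx$ is a probability measure. Then
\[
\int\log\det\nabla^2\psi\,d\mu\le 2\big(S(\gamma_n)-S(\mu)\big),
\]
with equality exactly when $\mu$ is a Gaussian measure, of arbitrary mean and
positive definite covariance.
\end{theo}

Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW} derived this inequality
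from the affine isoperimetric inequality, under smoothness assumptions. The statement
above is due to Caglar, Fradelizi, Gu\'edon, Lehec, Sch\"utt and Werner
\cite[Theorem~1]{CFGLSW}. Their argument has three ingredients: the functional
Blaschke--Santal\'o inequality \cite{AKM} with its equality case, McCann's change of
variables for gradients of non-smooth convex functions \cite{McCann}, and a
Gauss--Green formula on the domain of $\psi$. The first of these can be proved in
several ways, for instance by induction \cite{Lehec} or, for even functions, by heat
flow \cite{NT} or optimal transport \cite{CLXX}.

The proof in Section~\ref{sec:proof} needs none of the three. Let $T$ be the Knothe
map from $\gamma_n$ to $\mu$. We write down the fact that the image of
$z\mapsto\frac12\big(T(z+h)+T(z-h)\big)$ has $\mu$-measure at most $1$. As $h\to0$,
this says that the matrix $B=(DT)^t\,\nabla^2\psi(T)\,DT$ has mean trace at most $n$,
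and the inequality follows from $\log\det B\le\tr B-n$. A second term in the same
limit settles the equality case.

The closest earlier work is that of Kolesnikov \cite{Kol}. Our estimate \eqref{key}
is the one-sided, non-smooth version of an identity for triangular maps which is
obtained by formal differentiation in \cite[Section~2]{Kol}. That paper also proves
related bounds for the Brenier map by finite differences and, with $\gamma_n$ as the
target measure, refines the usual log-Sobolev inequality. Averaging two transport maps
is the classical way to prove Brunn--Minkowski type inequalities \cite{Knothe,McCann},
and comparing $\log\det$ with the trace is familiar from Cordero-Erausquin's proof of
the log-Sobolev inequality \cite{Cordero}. What appears to be new is that taking
$\gamma_n$ as the source gives Theorem~\ref{main}, and that the midpoint argument does
so directly in full generality.

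The other central result of \cite{CFGLSW} is a duality relation for functional affine
surface areas, deduced there from McCann's results. In Section~\ref{sec:duality},
which is independent of Section~\ref{sec:proof}, we prove it without them.

\subsection{Notations}

For a convex function $\psi$, we write $\Omega_\psi$ for the interior of its domain
$\{\psi<+\infty\}$, $\partial\psi$ for its subdifferential and
$\psi^*(y)=\sup_x(\sca{x,y}-\psi(x))$ for its Legendre transform. The function $\psi$
is locally Lipschitz on $\Omega_\psi$, and the boundary of its domain is a null set.
We rely on the following textbook facts.

\smallskip\noindent
{\it Log-concave functions} \cite{Prekopa,BGVV}. Integrating a log-concave function
in some of its variables gives a log-concave function (Pr\'ekopa's theorem). A
log-concave probability density is bounded by $C\e^{-c|x|}$ for some $c,C>0$. In
particular, $S(\mu)$ is finite in Theorem~\ref{main}.

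\smallskip\noindent
{\it Lipschitz maps} \cite[Chapter~3]{EG}. A locally Lipschitz map
$V\colon\R^n\to\R^n$ is differentiable almost everywhere and sends null sets to null
sets. For measurable $w\ge0$ it satisfies the area formula
\begin{equation}\label{area}
\int w(z)\,|\det DV(z)|\,dz=\int\sum_{z\in V^{-1}(x)}w(z)\,dx .
\end{equation}

\noindent
{\it Alexandrov's theorem} \cite[Theorem~14.25]{Villani}. At almost every
$x\in\Omega_\psi$, the function $\psi$ is differentiable and there is a positive
semi-definite matrix $A$ such that, as $v\to0$,
\begin{gather}
\psi(x+v)=\psi(x)+\sca{\nabla\psi(x),v}+\tfrac12\sca{Av,v}+o(|v|^2),\label{alex1}\\
\sup_{y\in\partial\psi(x+v)}|y-\nabla\psi(x)-Av|=o(|v|).\label{alex2}
\end{gather}
This matrix is the Hessian $\nabla^2\psi(x)$. The points of $\Omega_\psi$ where it
exists and is invertible form the set $X_\psi$.

\section{A direct proof of the reverse log-Sobolev inequality}\label{sec:proof}

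We begin with the construction of the Knothe map \cite{Knothe}, checking along the way
that log-concavity makes it locally Lipschitz. Let $\psi$ and $\mu$ be as in
Theorem~\ref{main}, and put $\Omega=\Omega_\psi$.

\begin{lem}\label{knothe}
There is a locally Lipschitz bijection $T\colon\R^n\to\Omega$ such that each $T_i$
depends only on $z_1,\dots,z_i$, the derivatives $a_i=\partial_iT_i$ exist everywhere
and are positive and locally Lipschitz, and
\begin{equation}\label{jac}
\psi(T(z))-\sum_{i=1}^n\log a_i(z)=\frac{|z|^2}2+\frac n2\log(2\pi),
\qquad z\in\R^n.
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega_i$ be the projection of $\Omega$ onto the first $i$ coordinates. Put
$f_0=1$ and
\[
f_i(x_1,\dots,x_i)=\int \e^{-\psi}\mathbf 1_\Omega\,dx_{i+1}\cdots dx_n,\qquad
G_i(x_1,\dots,x_i)=\int_{-\infty}^{x_i}f_i(x_1,\dots,x_{i-1},r)\,dr .
\]
These functions are log-concave by Pr\'ekopa's theorem. They are finite and positive
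on the open set $\Omega_i$, hence locally Lipschitz there. With $\Phi$ the
distribution function of $\gamma_1$, define $R_i=\Phi^{-1}(G_i/f_{i-1})$ on
$\Omega_i$. When $x_1,\dots,x_{i-1}$ are fixed, $x_i$ ranges over an open interval, on
which $R_i$ increases from $-\infty$ to $+\infty$ with derivative
\begin{equation}\label{diag}
\partial_iR_i=\frac{f_i}{f_{i-1}\,\Phi'(R_i)}>0 .
\end{equation}
So $R=(R_1,\dots,R_n)$ is a bijection from $\Omega$ onto $\R^n$, and $R$ and the
$\partial_iR_i$ are locally Lipschitz. The inverse $T$ of $R$ is continuous, by
invariance of domain. On a closed coordinate cube contained in $\Omega$ there are
constants $c,L>0$ such that $\partial_iR_i\ge c$ and $R$ is $L$-Lipschitz. For $x,y$
in this cube,
\[
c\,|x_i-y_i|\le|R_i(x)-R_i(y)|+L\sum_{j<i}|x_j-y_j| ,
\]
and induction on $i$ gives $|x-y|\le C|R(x)-R(y)|$. Hence $T$ is locally Lipschitz,
and so is $a_i=1/(\partial_iR_i\circ T)$. Multiplying the identities \eqref{diag}
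gives \eqref{jac}.
\end{proof}

Since $DT$ is triangular, $\det DT=a_1\cdots a_n$. Thus \eqref{jac} and \eqref{area}
show that $T$ pushes $\gamma_n$ forward to $\mu$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $U=(T,a_1,\dots,a_n)$ and consider the convex function
\[
W(x,s)=\psi(x)-\sum_{i=1}^n\log s_i,\qquad (x,s)\in\Omega\times(0,\infty)^n .
\]
By \eqref{jac}, $\e^{-W(U)}$ is the density of $\gamma_n$. For $h\in\R^n$, let
$U_h(z)=\frac12\big(U(z+h)+U(z-h)\big)$ and
\[
\delta_h(z)=\frac{W(U(z+h))+W(U(z-h))}2-W(U_h(z))\ \ge\ 0 .
\]
Again by \eqref{jac}, we have $\delta_h=W(U)+|h|^2/2-W(U_h)$.

The first $n$ coordinates of $U_h$ form a locally Lipschitz map
$M\colon\R^n\to\Omega$. It is injective, because $M_i$ depends only on
$z_1,\dots,z_i$ and is strictly increasing in $z_i$. Its Jacobian is the product of
the last $n$ coordinates of $U_h$. Therefore
\[
1\ \ge\ \mu\big(M(\R^n)\big)=\int\e^{-\psi(M)}\det DM\,dz=\int\e^{-W(U_h)}\,dz
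=\int\e^{\delta_h-|h|^2/2}\,d\gamma_n .
\]
Since $\e^u\ge1+u$, this gives
\begin{equation}\label{mid}
\int\delta_h\,d\gamma_n\le\frac{|h|^2}2 .
\end{equation}

We now take $h=te_k$, where $e_k$ is a coordinate vector, and let $t\to0$. For almost
every $z$, the map $U$ is differentiable at $z$ and \eqref{alex1} holds at $T(z)$; the
latter is true because $T$ sends $\gamma_n$ to an absolutely continuous measure. For
such $z$, expand $W$ to second order at $U(z)$ in the definition of $\delta_h$. The
constant and linear terms cancel exactly. As
$U(z\pm te_k)=U(z)\pm t\,\partial_kU(z)+o(t)$, the quadratic terms give
\[
\lim_{t\to0}\frac{2\,\delta_{te_k}}{t^2}=\sca{\nabla^2W(U)\,\partial_kU,\partial_kU}
=\sca{\nabla^2\psi(T)\,\partial_kT,\partial_kT}+\sum_{i=1}^n(\partial_k\log a_i)^2 .
\]
Apply Fatou's lemma to \eqref{mid} and sum over $k$. With
$B=(DT)^t\,\nabla^2\psi(T)\,DT$, we obtain
\begin{equation}\label{key}
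\int\tr B\,d\gamma_n+\sum_{i=1}^n\int|\nabla\log a_i|^2\,d\gamma_n\le n .
\end{equation}
The matrix $B$ is positive semi-definite, so
\[
\log\det\nabla^2\psi(T)+2\sum_{i=1}^n\log a_i=\log\det B\le\tr B-n .
\]
By \eqref{jac}, the function $\sum_i\log a_i$ is $\gamma_n$-integrable, with integral
$S(\mu)-S(\gamma_n)$. Hence $\int\log\det\nabla^2\psi\,d\mu$ is well defined in
$[-\infty,+\infty)$, and \eqref{key} yields
\begin{equation}\label{final}
\int\log\det\nabla^2\psi\,d\mu\le2\big(S(\gamma_n)-S(\mu)\big)
-\sum_{i=1}^n\int|\nabla\log a_i|^2\,d\gamma_n .
\end{equation}
The inequality of the theorem follows.

It remains to discuss equality. For a Gaussian measure with covariance $\Sigma$, both
sides are equal to $-\log\det\Sigma$. Conversely, assume that equality holds. By
\eqref{final}, the locally Lipschitz functions $a_i$ have zero gradient almost
everywhere, so they are constant. Then $T_i(z)-a_iz_i$ depends only on
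$z_1,\dots,z_{i-1}$. Consequently $\Omega=\R^n$, and \eqref{jac} becomes
\[
\psi(x)=c+\sum_{i=1}^n\frac{\big(x_i-m_i(x_1,\dots,x_{i-1})\big)^2}{2a_i^2}
\]
for some functions $m_i$, where $m_1$ is a constant. Write $x=(x',r)$ with $r\in\R$.
For every $r$, the function
\[
x'\longmapsto\psi(x',r)-\frac{r^2}{2a_n^2}=\psi(x',0)-\frac{r\,m_n(x')}{a_n^2}
\]
is convex. Dividing by $|r|$ and letting $r\to\pm\infty$, we see that $m_n$ and $-m_n$
are both convex, so $m_n$ is affine. The restriction of $\psi$ to the hyperplane
$x_n=m_n(x')$ is then a convex function of the same form in $n-1$ variables. By
induction every $m_i$ is affine, and $\mu$ is Gaussian.
\end{proof}

\section{Duality for the functional $L_p$-affine surface area.}\label{sec:duality}

The following definition and theorem are Definition~1 and Theorem~2 of \cite{CFGLSW}.
We use the convention $0^0=1$.

\begin{defn}
Given $\lambda\in\R$, Borel functions $F_1,F_2\colon\R\to[0,\infty)$ and a convex
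function $\psi$, put
\[
as_\lambda(F_1,F_2,\psi)=\int_{X_\psi}F_1(\psi(x))^{1-\lambda}\,
F_2\big(\sca{x,\nabla\psi(x)}-\psi(x)\big)^{\lambda}\,
\big(\det\nabla^2\psi(x)\big)^\lambda\,dx .
\]
\end{defn}

\begin{theo}\label{duality}
Let $\psi\colon\R^n\to\R\cup\{+\infty\}$ be convex, with $\Omega_\psi\ne\emptyset$.
In the case $\lambda\notin[0,1]$, suppose that $F_1\circ\psi$ is positive on $X_\psi$
and that $F_2\circ\psi^*$ is positive on $X_{\psi^*}$. Then
\[
as_\lambda(F_1,F_2,\psi)=as_{1-\lambda}(F_2,F_1,\psi^*).
\]
\end{theo}

We shall write both sides as the same integral in the variable $z=x+\nabla\psi(x)$.
This parametrization goes back to Minty and Moreau \cite{Minty,Moreau}, and Alberti
and Ambrosio \cite{AA} made systematic use of it in the study of monotone maps. For
lower semi-continuous $\psi$, each $z\in\R^n$ has a unique decomposition
\[
z=P(z)+Q(z),\qquad Q(z)\in\partial\psi(P(z)),
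\]
in which $P(z)$ is the minimizer of $\psi+\frac12|z-\cdot|^2$; see
\cite[Theorem~31.5]{Rock}. Monotonicity of $\partial\psi$ makes $P$ and $Q$
$1$-Lipschitz. The relation $y\in\partial\psi(x)$ means that
$\psi(x)+\psi^*(y)=\sca{x,y}$, so replacing $\psi$ by $\psi^*$ exchanges $P$ and $Q$.

\begin{proof}
Passing to the lower semi-continuous envelope of $\psi$ changes neither side, so we
assume that $\psi=\psi^{**}$. Let $N$ be the null set on which $P$, or equivalently
$Q$, is not differentiable. Outside $N$, put $p=|\det DP|$ and $q=|\det DQ|$, and let
$E=\{pq>0\}$. We claim that
\begin{equation}\label{sym}
as_\lambda(F_1,F_2,\psi)=\int_E\big(p\,F_1(\psi\circ P)\big)^{1-\lambda}
\big(q\,F_2(\psi^*\circ Q)\big)^{\lambda}\,dz .
\end{equation}

Almost every $x$ in the domain of $\psi$ lies in $\Omega_\psi\setminus P(N)$ and
satisfies \eqref{alex2} with $A=\nabla^2\psi(x)$. For such $x$, the fiber
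$P^{-1}(x)=x+\partial\psi(x)$ consists of the single point $z=x+\nabla\psi(x)$, and
$z\notin N$. Since $P$ is Lipschitz, \eqref{alex2} gives
\[
Q(z')-Q(z)=A\big(P(z')-P(z)\big)+o(|z'-z|).
\]
Hence $DQ=A\,DP$ at $z$, and $(\mathrm{Id}+A)\,DP=\mathrm{Id}$. It follows that
$p(z)>0$ and $q(z)=p(z)\det A$. In particular, $z\in E$ if and only if $x\in X_\psi$.
As $P$ takes its values in the domain of $\psi$, the area formula \eqref{area} reads
\[
\int_E w\,p\,dz=\int_{X_\psi}w\big(x+\nabla\psi(x)\big)\,dx
\qquad\text{for all measurable }w\ge0 .
\]
This reasoning applies to $\psi^*$ as well, even when $\Omega_{\psi^*}$ is empty.
Taking indicator functions for $w$, we find that $P(z)\in X_\psi$ and
$Q(z)\in X_{\psi^*}$ for almost every $z\in E$. So, outside a null set, no negative
power of zero occurs in \eqref{sym}. The choice
\[
w=F_1(\psi\circ P)^{1-\lambda}\,F_2(\psi^*\circ Q)^\lambda\,(q/p)^\lambda
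\]
now proves \eqref{sym}, because $\psi^*(\nabla\psi(x))=\sca{x,\nabla\psi(x)}-\psi(x)$.

Finally, replace $(\lambda,F_1,F_2,\psi)$ by $(1-\lambda,F_2,F_1,\psi^*)$ in
\eqref{sym}. The set $E$ is unchanged, and the two factors of the integrand trade
places.
\end{proof}

\end{document}
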